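# The Calderón problem for line bundles without Gaussian beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Cekić's theorem that partial boundary data determine a unitary connection on a line bundle over a conformally transversally anisotropic manifold with injective transversal ray transform. We never construct a solution along a whole geodesic. We take weak limits along short geodesic segments, and Liouville's theorem supplies the global information, including the boundary values of the gauge.

## 1. Introduction

### The theorem

Let $(M_0,g_0)$ be a Riemannian manifold with boundary, of dimension $n-1\ge2$. Let $Z=\mathbb R\times\operatorname{int}M_0$, with points $(t,x)$. A *conformally transversally anisotropic* (CTA) manifold is a compact smooth domain $M\subset Z$ with a metric $g=c\,(dt^2+g_0)$, where $c>0$ is smooth. Let $\nu$ be the outer normal and put $\nu_t=dt(\nu)$. The *front face* is $\{\nu_t\le0\}\subset\partial M$.

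A *chord* is a unit speed geodesic segment $\gamma:I\to M_0$ with both endpoints on $\partial M_0$. We use injectivity of the ray transform in the following form.

> **(I)** If a smooth real function $f$ and a smooth real 1-form $\beta$ on $M_0$ satisfy $\int_I\big(f(\gamma)+\beta(\dot\gamma)\big)\,ds=0$ for every chord, then $f=0$ and $\beta=dp$ for a smooth $p$ vanishing on $\partial M_0$.

Injectivity for any smaller family of chords, such as the non-tangential ones, implies (I).

A bundle $E\to M$ is *admissible* if it is isomorphic to the pullback of a bundle on $M_0$. The Dirichlet-to-Neumann map of a unitary connection $\nabla$ sends $u|_{\partial M}$ to $\nabla_\nu u|_{\partial M}$, where $\nabla^*\nabla u=0$ on $(M,g)$.

**Theorem** (Cekić [C, Theorem 1.5]). *Let $M$ be a CTA manifold and assume (I). Let $\nabla^{(1)},\nabla^{(2)}$ be smooth unitary connections on an admissible Hermitian line bundle $E\to M$, with Dirichlet-to-Neumann maps $\Lambda_1,\Lambda_2$. Let $\Gamma\subset\partial M$ be a neighbourhood of the front face, and suppose that*
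$$\Lambda_1f|_\Gamma=\Lambda_2f|_\Gamma\qquad\text{for all }f\in C^\infty(\partial M;E).$$
*Then there is a real $\theta\in C^\infty(M)$ such that $\nabla^{(2)}=e^{-i\theta}\nabla^{(1)}e^{i\theta}$ and $e^{i\theta}=1$ on $\partial M$.*

The statement in [C] asserts that the gauge is the identity on $\Gamma$. We obtain this on all of $\partial M$, which may be disconnected. The final remark shows that admissibility can be dropped.

### Previous results

The Euclidean partial data result is due to Dos Santos Ferreira, Kenig, Sjöstrand and Uhlmann [DKSjU], following [BU] and [KSU]. Simple $M_0$ was treated, with full data, in [DKSaU]. For scalar potentials, [DKLS] removed simplicity by using Gaussian beams.

Cekić [C] extended the beams to connections and proved the theorem above. Krupchyk and Uhlmann [KU] treated continuous magnetic potentials with full data. Selim and Yan [SY] treated partial data for Hölder magnetic and continuous electric potentials, assuming that the boundary is connected and that the coefficients agree on it. Their proof quotes the Gaussian beam solutions of [KU].

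A recent preprint [O] announces uniqueness on general manifolds from one boundary patch, for the trivial rank-two bundle. See also [CJLT] for scalar potentials. These much longer arguments continue Green kernels in two variables and need uniform estimates on shrinking spheres. We do not use them.

### What is new

The proofs in [C], [KU] and [SY] use two families of solutions that concentrate along an entire geodesic, with remainders tending to zero. Conjugate points and self-intersections make that construction long.

We cut a wave off after a short piece of the geodesic. The resulting remainder need not tend to zero, but its weak limit is holomorphic and is bounded by the cutoff error. An explicit amplitude is bounded at the cutoff and arbitrarily large in the middle, where it therefore dominates the remainder. This gives a holomorphic extension across a thin strip, and such extensions glue automatically (Proposition 4).

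As a result, the proof uses none of the following:

- Gaussian beams, the Riccati equation, or an analysis of self-intersections;
- pseudodifferential calculus or Carleman estimates in negative Sobolev spaces;
- the Plemelj formula, or an approximation of the discontinuous zero extension of the connection form;
- a separate holonomy and unique continuation argument.

The supporting steps follow known ideas, credited where they occur, and are proved here in full. We quote only textbook facts from elliptic theory and from real, complex and functional analysis.

## 2. Reductions

We may assume that $\Gamma$ is open. From now on all metric notions refer to $dt^2+g_0$. We write $\Delta=\operatorname{div}\operatorname{grad}$, use $\langle\cdot,\cdot\rangle$ for the complex bilinear pairing of 1-forms, and use $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms.

Put $\nabla=\nabla^{(1)}$. Then $\nabla^{(2)}=\nabla+iA$ for a real 1-form $A$ on $M$. We must show that $A=d\theta$ with $e^{i\theta}=1$ on $\partial M$.

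Let $r$ be the distance to $\partial M$. Choose a smooth real $\theta_0$ that vanishes on $\partial M$ and satisfies $\partial_r\theta_0=A(\partial_r)$ near $\partial M$. Replacing $A$ by $A-d\theta_0$ does not change $\Lambda_2$. So we may assume that $A(\partial_r)=0$ near $\partial M$. The two connections then have the same normal derivative $\nabla_\nu$.

Put $\rho=c^{(n-2)/4}$, $q=\Delta\rho/\rho$, and
$$L_j=\nabla^{(j)*}\nabla^{(j)}+q .$$
The original equation is $\nabla^{(j)*}(\rho^2\nabla^{(j)}u)=0$, which is equivalent to $L_j(\rho u)=0$. Hence the Dirichlet problem for $L_j$ is uniquely solvable, and the hypothesis of the theorem gives:

> **(H)** For every $u\in C^\infty(M;E)$ with $L_1u=0$ there is $w\in C^\infty(M;E)$ with $L_2(u+w)=0$, $w|_{\partial M}=0$ and $\nabla_\nu w|_\Gamma=0$.

We record two formulas, in which $\psi$ is any smooth complex function:
$$(L_2-L_1)u=-2i\langle A,\nabla u\rangle+(|A|^2-i\operatorname{div}A)\,u,\tag{1}$$
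$$e^{-\tau\psi}L_je^{\tau\psi}=L_j-\tau\big(2\nabla^{(j)}_{\operatorname{grad}\psi}+\Delta\psi\big)-\tau^2\langle d\psi,d\psi\rangle .\tag{2}$$

Since (I) concerns smooth tensors, we need the standard boundary determination result ([NSU], [DKSaU, §8]), which [C] quotes. Here is a direct proof.

**Lemma 1.** *$A$ vanishes to infinite order on $\Gamma$.*

*Proof.* Suppose that $A=r^k\omega$ in a collar over $\Gamma$, with $\omega$ smooth and $k\ge0$. We show that $\omega=0$ on $\Gamma$, and the lemma follows by induction.

Take boundary normal coordinates $(y,r)$ over a patch of $\Gamma$. Fix a real test function $\eta(y)$ on the patch and a nonzero constant real covector $\xi$. Let $\mathcal T_j=2\nabla^{(j)}_{\operatorname{grad}\psi}+\Delta\psi$. Consider the equations
$$\langle d\psi,d\psi\rangle=0,\qquad \mathcal T_jb_{j,0}=0,\qquad \mathcal T_jb_{j,l+1}=L_jb_{j,l},$$
with $\psi=i\xi\cdot y$, $\partial_r\psi=-|\xi|$, $b_{j,0}=\eta$ and $b_{j,l+1}=0$ at $r=0$, in a local unit frame of $E$.

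As $\partial_r\psi\ne0$, these equations determine the Taylor coefficients in $r$ recursively. By Borel's lemma we can solve them modulo $O(r^\infty)$. We can take the $b_{j,l}$ supported in a thin collar over the patch, on which $\operatorname{Re}\psi\le-c_0r$ with $c_0>0$. By (2),
$$L_j\Big(e^{\tau\psi}\sum_{l=0}^{k+2}\tau^{-l}b_{j,l}\Big)=O(\tau^{-k-2})\qquad(\tau\to\infty).$$
A correction of size $O(\tau^{-k-2})$ in $H^1_0$ gives exact smooth solutions $u_j$, whose boundary values are supported in $\Gamma$.

Apply (H) to $u_1$. Green's formula gives $((L_2-L_1)u_1,u_2)=-(L_2w,u_2)=0$. Since $\omega(\partial_r)=0$, we have $\operatorname{div}A=O(r^k)$. So (1) yields
$$0=\tau^k\int r^ke^{2\tau\operatorname{Re}\psi}\Big(-2i\tau\langle\omega,d\psi\rangle\, b_{1,0}\overline{b_{2,0}}+O(1)\Big)\,dV+o(1).$$
Rescale $r$ by $\tau$ and let $\tau\to\infty$. This gives
$$\int_\Gamma\langle\omega,\xi\rangle\,|\xi|^{-k-1}\eta^2\,dS=0 .$$
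Since $\eta$ and $\xi$ are arbitrary, $\omega=0$ on $\Gamma$. ∎

Extend $A$ by zero to $Z$. By Lemma 1 the extension is smooth away from the compact set $\partial M\setminus\Gamma$. On that set $\nu_t>0$, so near each of its points $M$ has the form $\{t\le\ell(x)\}$. A partition of unity gives a finite sum
$$A=\sum_m \mathbf 1_{\{t\le \ell_m(x)\}}A_m,\tag{3}$$
where the $\ell_m$ are smooth functions on $M_0$ and the $A_m$ are smooth compactly supported 1-forms on $Z$. For the smooth pieces, $\ell_m$ is a large constant.

Since $E$ is admissible, it extends to $Z$. Extend its Hermitian metric, $\nabla$ and $q$ smoothly. Outside $M$, define $\nabla^{(2)}=\nabla$ and $L_2=L_1$.

## 3. Pairs of solutions

For real $\tau$ put
$$P_{j,\tau}=e^{-\tau t}L_je^{\tau t}=L_j-2\tau\nabla^{(j)}_t-\tau^2 .$$
The next lemma is a version of the Carleman estimates of [BU], [KSU], [DKSjU] and [DKSaU]. We use the convexified weight of the last three papers.

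**Lemma 2.** *Let $\nabla$ be any smooth unitary connection over a compact smooth domain $Y\subset Z$, and let $P_\tau=e^{-\tau t}(\nabla^*\nabla+q)e^{\tau t}$. For large $|\tau|$,*
$$\tau^2\|w\|^2+|\tau|\int_{\partial Y}|\nu_t|\,|\nabla_\nu w|^2\le C\|P_\tau w\|^2$$
*for all smooth $w$ such that $w|_{\partial Y}=0$ and $\nabla_\nu w=0$ wherever $\tau\nu_t<0$.*

*Proof.* Reflecting $t$, we may assume $\tau>0$. For a constant $\kappa>0$ put $v=e^{\kappa t^2/2}w$ and $\lambda=\tau-\kappa t$. Then
$$F:=e^{\kappa t^2/2}P_\tau w=\nabla^*\nabla v-2\lambda\nabla_tv+(q+\kappa-\lambda^2)v .$$
For fixed $\kappa$ and large $\tau$ we have $\lambda\ge\tau/2$ and $\lambda^2-q\le2\tau^2$. Pairing $F$ with $v$ gives
$$\|\nabla v\|^2=\operatorname{Re}(F,v)+\int(\lambda^2-q)|v|^2\le\tau^{-2}\|F\|^2+3\tau^2\|v\|^2 .$$
Therefore $\|v\|\,\|\nabla v\|\le2\tau\|v\|^2+\tau^{-3}\|F\|^2$.

The field $\partial_t$ is parallel, so $\nabla$ and $\nabla_t$ commute up to the curvature of $\nabla$. On $\partial Y$ we have $\nabla_tv=\nu_t\nabla_\nu v$ and $|\nabla v|=|\nabla_\nu v|$. Hence, up to an error $O(\|v\|\,\|\nabla v\|)$,
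$$2\operatorname{Re}(\nabla^*\nabla v,\nabla_tv)=\int_Y\partial_t|\nabla v|^2-2\int_{\partial Y}\nu_t|\nabla_\nu v|^2=-\int_{\partial Y}\nu_t|\nabla_\nu v|^2 .$$
Also $\int(\lambda^2-\kappa)\,\partial_t|v|^2=2\kappa\int\lambda|v|^2$. Pairing $F$ with $-2\nabla_tv$ thus gives
$$\int_{\partial Y}\nu_t|\nabla_\nu v|^2+2\tau\|\nabla_tv\|^2+\kappa\tau\|v\|^2\le2\|F\|\,\|\nabla_tv\|+K\|v\|\,\|\nabla v\|,$$
where $K$ depends only on $q$ and the curvature. Take $\kappa=2K+1$ and use $2\|F\|\,\|\nabla_tv\|\le\tau^{-1}\|F\|^2+\tau\|\nabla_tv\|^2$. For large $\tau$ we get
$$\int_{\partial Y}\nu_t|\nabla_\nu v|^2+\tau\|v\|^2\le2\tau^{-1}\|F\|^2.$$
The boundary integrand is nonnegative by assumption, so the lemma follows. ∎

**Lemma 3.** *Let $X$ be open with $M\subset X\Subset Z$. For large $\tau>0$ and every $h\in C^\infty(\overline X;E)$ there are $v_1,v_2\in L^2(X;E)$, equal outside $M$, such that*
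$$\|v_1-h\|\le C\tau^{-1}\|P_{1,\tau}h\|,\qquad\|v_2\|\le C\|v_1\|,\tag{4}$$
$$|(v_j,P_{j,-\tau}\phi)|\le C\tau^{1/2}\|v_1\|\,\|\phi\|_{L^\infty}\qquad\text{for }\phi\in C_c^\infty(X;E),\ j=1,2.\tag{5}$$
*The constant $C$ is independent of $\tau$, $h$ and $\phi$.*

*Proof.* Lemma 2 gives $\tau\|\phi\|\le C\|P_{1,-\tau}\phi\|$ for $\phi\in C_c^\infty(X;E)$. So the functional $P_{1,-\tau}\phi\mapsto-(P_{1,\tau}h,\phi)$ is well defined and has norm at most $C\tau^{-1}\|P_{1,\tau}h\|$. Represent it by an element of $L^2$ with the same bound, and add $h$ to obtain $v_1$.

Then $P_{1,\tau}v_1=0$ in $X$. This proves the first bound in (4), and (5) for $j=1$.

By elliptic regularity $v_1$ is smooth. Pair its equation with $\chi^2v_1$, where $\chi\in C_c^\infty(X)$ is real and equals $1$ on $M$. This gives
$$\|\chi\nabla v_1\|^2\le C\tau\|\chi\nabla v_1\|\,\|v_1\|+C\tau^2\|v_1\|^2,$$
so $\|\nabla v_1\|_{L^2(M)}\le C\tau\|v_1\|$.

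Apply (H) to $e^{\tau t}v_1$ and write the resulting correction as $e^{\tau t}w$. By (1),
$$\|P_{2,\tau}w\|_{L^2(M)}=\|(P_{2,\tau}-P_{1,\tau})v_1\|_{L^2(M)}\le C\tau\|v_1\| .$$
Now $\nabla_\nu w$ is supported in $\partial M\setminus\Gamma$, where $\nu_t$ has a positive lower bound. Lemma 2, applied to $\nabla^{(2)}$ on $M$, gives
$$\|w\|\le C\|v_1\|,\qquad\|\nabla_\nu w\|_{L^2(\partial M)}\le C\tau^{1/2}\|v_1\| .$$
Extend $w$ by zero and put $v_2=v_1+w$. This section is continuous across $\partial M$, and it solves $P_{2,\tau}v_2=0$ on both sides. Green's formula on the two sides leaves only the jump of its normal derivative:
$$(v_2,P_{2,-\tau}\phi)=(\nabla_\nu w,\phi)_{L^2(\partial M)} .$$
This proves (5) for $j=2$. ∎

## 4. The key step

Identify the $(t,s)$-plane with $\mathbb C$ by $z=t+is$. Let $D=\partial_t+i\partial_s$, which has fundamental solution $(2\pi z)^{-1}$. Fix a chord $\gamma:I\to M_0$, and define
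$$\Omega=\{(t,s)\in\mathbb R\times I:(t,\gamma(s))\in M\},\qquad \alpha(t,s)=A_{(t,\gamma(s))}\big(\partial_t+i\dot\gamma(s)\big).$$
The set $\Omega$ is compact. Put $\alpha=0$ on $\mathbb C\setminus\Omega$, and let
$$\Phi=\frac1{2\pi z}*\alpha .$$
Since $\alpha$ is bounded and $D\Phi=\alpha$, the function $\Phi$ is continuous and lies in $H^1_{\rm loc}$. It is holomorphic off $\Omega$ and tends to $0$ at infinity.

**Proposition 4.** *$e^{i\Phi}=1$ on $\mathbb C\setminus\Omega$.*

*Proof.* It suffices to prove the following local statement.

> $(*)$ Every $s_0\in\mathbb R$ has a strip $\{|s-s_0|<\varepsilon\}$ carrying a holomorphic function that equals $e^{i\Phi}$ off $\Omega$.

Indeed, on the overlap of two strips the two functions agree for large $|t|$, and hence everywhere. So they form an entire function that tends to $1$ at infinity. By Liouville's theorem it is identically $1$.

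To prove $(*)$, translate the parameter so that $s_0=0$. If the line $s=0$ misses $\Omega$, there is nothing to prove. Otherwise $\gamma(0)$ is an interior point of $M_0$.

**Step 1: a short wave.** Take coordinates $(s,y)\in\mathbb R\times\mathbb R^{n-2}$ near $\gamma(0)$ in which $\gamma(s)=(s,0)$, $|ds|=1$ and $\operatorname{grad}s=\partial_s$. Normal coordinates from a small hypersurface orthogonal to $\gamma$ will do. Choose $\varepsilon>0$ so that they are defined for $|s|,|y|\le5\varepsilon$, and write the volume element as $\mu^2\,dt\,ds\,dy$ with $\mu=\mu(s,y)>0$.

Choose $T$ with $M\subset\{|t|<T-1\}$. Let $W\Subset\operatorname{int}M_0$ be an open set containing this coordinate patch and the projection of $M$. Put
$$X=(-T,T)\times W,\qquad R=(-T,T)\times(-4\varepsilon,4\varepsilon).$$

Trivialise $E$ over the product of $\mathbb R$ and the patch by a unit frame. On $y=0$ the operators $\nabla^{(j)}_t+i\nabla^{(j)}_s$ become
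$$D_1=D+i\alpha_1,\qquad D_2=D_1+i\alpha,$$
with $\alpha_1$ smooth near $\overline R$. Their formal adjoints in $L^2(R,dt\,ds)$ are $D_j^*=-\nabla^{(j)}_t+i\nabla^{(j)}_s$.

Fix $\eta\in C_c^\infty(\mathbb R^{n-2})$ with $\|\eta\|=1$. Put $\delta=\tau^{-1/n}$ and $\eta_\tau(y)=\delta^{-(n-2)/2}\eta(y/\delta)$. For large $\tau$, define an isometry $J_\tau:L^2(R)\to L^2(X;E)$ by
$$J_\tau b=e^{i\tau s}\mu^{-1}\eta_\tau(y)\,b(t,s).$$

Let $b\in C^\infty(\overline R)$ vanish near $s=\pm4\varepsilon$. Apply (2) with $\psi=\pm t+is$. Since $\langle d\psi,d\psi\rangle=0$ and $\Delta s=2\mu^{-1}\partial_s\mu$, we get
$$P_{j,\pm\tau}J_\tau b=e^{i\tau s}\Big(L_j(\mu^{-1}\eta_\tau b)-2\tau\mu^{-1}\eta_\tau\big(\pm\nabla^{(j)}_t+i\nabla^{(j)}_s\big)b\Big).$$
The first term has norm $O(\delta^{-2})=o(\tau)$, because $n\ge3$. In the second term the connection coefficients are bounded. By (3) they are continuous at $(t,s,0)$ for almost every $(t,s)$. After rescaling $y$ by $\delta$, dominated convergence therefore gives
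$$-\frac1{2\tau}P_{j,\tau}J_\tau b=J_\tau D_jb+o(1),\qquad-\frac1{2\tau}P_{j,-\tau}J_\tau b=J_\tau D_j^*b+o(1)\tag{6}$$
in $L^2(X)$. Moreover,
$$\|J_\tau b\|_{L^\infty}=O(\tau^{1/2-1/n}).\tag{7}$$

**Step 2: weak limits.** Fix $a\in C^\infty(\overline R)$ vanishing near $s=\pm4\varepsilon$, and apply Lemma 3 to $h=J_\tau a$. By (4) and (6), $v_1$ and $v_2$ stay bounded in $L^2$ as $\tau\to\infty$. Along a subsequence, $J_\tau^*v_j$ converges weakly to some $a_j\in L^2(R)$, for $j=1,2$. We claim that
$$D_ja_j=0\ \text{ in }R,\qquad a_1=a_2\ \text{ in }R\setminus\Omega,\qquad\|a_1-a\|\le C\|D_1a\|,\tag{8}$$
with $C$ independent of $a$.

For $b\in C_c^\infty(R)$, formulas (5)–(7) give
$$(a_j,D_j^*b)=\lim\,(v_j,J_\tau D_j^*b)=-\lim\frac1{2\tau}(v_j,P_{j,-\tau}J_\tau b)=0,$$
which is the first assertion. If $b$ is supported off $\Omega$, then $J_\tau b$ vanishes on $M$ for large $\tau$. Then $(v_1-v_2,J_\tau b)=0$, which gives the second. The third follows from $J_\tau^*v_1-a=J_\tau^*(v_1-h)$, together with (4) and (6).

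**Step 3: a limit without zeros.** Extend $\alpha_1$ from $\overline R$ to a smooth function with compact support, and put $\sigma=\exp\big(-i(2\pi z)^{-1}*\alpha_1\big)$. Then $\sigma$ is smooth and nowhere zero, and $D_1(\sigma b)=\sigma Db$ for all $b$.

Take $\chi\in C_c^\infty(-4\varepsilon,4\varepsilon)$ equal to $1$ on $[-2\varepsilon,2\varepsilon]$. For $N>0$, apply Step 2 to
$$a=\chi(s)\,\sigma\,\exp\big(Ne^{z/\varepsilon}\big).$$
The last factor is holomorphic and has modulus $\exp\big(Ne^{t/\varepsilon}\cos(s/\varepsilon)\big)$. On the support of $\chi'$ we have $2\le|s|/\varepsilon\le4$, so the cosine is negative. Hence $|D_1a|\le|\chi'\sigma|$, and by (8) the norm $\|a_1-a\|$ is bounded independently of $N$.

The function $(a_1-a)/\sigma$ is holomorphic in $R\cap\{|s|<2\varepsilon\}$. By the mean value property, $|a_1-a|$ is bounded independently of $N$ on
$$R'=\{|t|<T-1,\ |s|<\varepsilon\}.$$
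On $R'$, however, $|a|\ge|\sigma|\exp(Ne^{-T/\varepsilon}\cos1)$. So we may fix $N$ so large that $a_1$ has no zeros in $R'$.

**Step 4: the quotient.** By (8), $Da_2\in L^2$, so $a_2\in H^1_{\rm loc}$. The product rule gives $D_1(e^{i\Phi}a_2)=e^{i\Phi}D_2a_2=0$. Thus $e^{i\Phi}a_2/\sigma$ and $a_1/\sigma$ are holomorphic, and so their quotient
$$e^{i\Phi}a_2/a_1$$
is holomorphic in $R'$. By (8) it equals $e^{i\Phi}$ on $R'\setminus\Omega$. The rest of the strip $\{|s|<\varepsilon\}$ misses $\Omega$, so we can extend the quotient there by $e^{i\Phi}$. This proves $(*)$. ∎

## 5. Proof of the theorem

The moment argument below is a form of the Taylor expansion in [DKLS] and [C]. The primitive $\theta$ is also used in [SY].

Fix a chord. Since $\Phi\to0$ at infinity, Proposition 4 forces $\Phi=0$ near infinity. The Laurent coefficients of $\Phi$ therefore vanish:
$$\iint z^k\alpha\,dt\,ds=0\qquad(k=0,1,2,\dots).\tag{9}$$

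**Construction of $\theta$.** Write $A=A_t\,dt+A'$, where $A'(\partial_t)=0$. By (3), all the moments $\int t^kA_t\,dt$ and $\int t^kA'\,dt$ are smooth on $M_0$.

The real part of (9) for $k=0$ says that $\int A_t\,dt$ integrates to zero over every chord. By (I), it vanishes. Hence
$$\theta(t,x)=\int_{-\infty}^tA_t(t',x)\,dt'$$
has compact support in $Z$. By (3), $\theta$ is a finite sum of functions $G_m(\min\{t,\ell_m(x)\},x)$ with $G_m$ smooth. So $\theta$ is Lipschitz, and it is smooth off the finitely many graphs $t=\ell_m(x)$.

**Proof that $A=d\theta$.** Off these graphs, $B=A-d\theta$ is smooth and bounded and has no $dt$ component. Its moments
$$\beta_k=\int t^kB\,dt=\int t^kA'\,dt+\frac1{k+1}\,d_x\!\int t^{k+1}A_t\,dt$$
are smooth real 1-forms on $M_0$.

For a chord $\gamma$, extend $\theta_\gamma(t,s)=\theta(t,\gamma(s))$ by zero to $\mathbb C$. This function is Lipschitz with compact support, and
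$$\alpha=D\theta_\gamma+iB(\dot\gamma)\quad\text{almost everywhere}.\tag{10}$$
Integration by parts gives $\iint z^kD\theta_\gamma\,dt\,ds=0$. So (9) becomes
$$\iint(t+is)^kB(\dot\gamma)\,dt\,ds=0\qquad(k=0,1,2,\dots).\tag{11}$$

Suppose that some $\beta_k$ is not identically zero, and take the least such $k$. Then (11) gives $\int_I\beta_k(\dot\gamma)\,ds=0$ for every chord. By (I), $\beta_k=dp$ for a real $p$ vanishing on $\partial M_0$. The imaginary part of (11) with exponent $k+1$ now gives
$$0=\int_Is\,\beta_k(\dot\gamma)\,ds=-\int_Ip(\gamma(s))\,ds$$
for every chord. By (I) again, $p=0$, which is a contradiction.

So all the $\beta_k$ vanish. Since $B$ has compact support, the Weierstrass approximation theorem gives $B=0$ off the graphs. Thus the Lipschitz function $\theta$ has weak differential $A$. In particular it is smooth on $M$, and $\nabla^{(2)}=e^{-i\theta}\nabla^{(1)}e^{i\theta}$.

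**Boundary values.** Now (10) reads $\alpha=D\theta_\gamma$. Since $\theta_\gamma$ has compact support, $\Phi=\theta_\gamma$. So Proposition 4 says that $e^{i\theta(t,x)}=1$ whenever $(t,x)\notin M$ and $x$ lies on a chord.

The chords cover a dense subset of $M_0$, because otherwise a bump function would violate (I). By continuity, $e^{i\theta}=1$ on the closure of $Z\setminus M$, which contains $\partial M$. Adding back the function $\theta_0$ of Section 2 completes the proof. ∎

**Remark (admissibility is unnecessary).** The extension of $E$ was needed only to prove $(*)$, so it may depend on the point $x_0=\gamma(s_0)$.

Any Hermitian line bundle on $M$ extends to an open neighbourhood $V\subset\{|t|<T\}$ of $M$. The set $V\cap(\mathbb R\times\{x_0\})$ is a union of intervals, so some section over $V$ has no zeros on it. Take an open set $V'$ with $M\subset V'\Subset V$. By compactness, this section has no zeros on $V'\cap(\mathbb R\times U)$ for some neighbourhood $U$ of $x_0$.

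Use the normalised section to glue $E|_{V'}$ to the trivial bundle on $\mathbb R\times U$. Lemma 3 and Steps 1–4 then apply unchanged with $X=V''\cup((-T,T)\times U')$, where $M\subset V''\Subset V'$, $x_0\in U'\Subset U$, and the coordinate patch lies in $U'$. Hence the theorem holds for every Hermitian line bundle on $M$.
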